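\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Del}{\Delta_r}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Uniqueness of Axisymmetric Charged Vortices\\
in the Maxwell--Chern--Simons--Higgs Equations}
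\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider electrically charged vortices in the Abelian--Higgs model with a Chern--Simons term.
We prove that there is exactly one axisymmetric vortex for each winding number, each Chern--Simons coefficient, and each symmetry-breaking potential of degree at most six, with or without a Maxwell term.
This covers the Paul--Khare vortices and the non-self-dual Chern--Simons--Higgs vortices at all couplings.
Although the action is indefinite, eliminating the gauge field leads to an order-preserving equation for the Higgs profile.
Every solution therefore lies between two monotone solutions, and two inequalities of virial type force these to coincide.
We also show that the profile increases strictly with the quartic coupling and decreases strictly with the winding number.
\end{abstract}

\section{Introduction and main result}

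Static finite-energy solutions of the planar Abelian--Higgs model carry no electric charge~\cite{SY}.
Paul and Khare~\cite{PK} observed that a Chern--Simons term removes this obstruction and ties a charge to each quantum of magnetic flux.
The static fields of the resulting Maxwell--Chern--Simons--Higgs model are the critical points of
\begin{equation}\label{eq:action}
\frac12\int_{\R^2}\Bigl\{|(\nabla-iA)\psi|^2-A_0^2|\psi|^2
+\eps|\curl A|^2-\eps|\nabla A_0|^2+2\kappa A_0\curl A+U(|\psi|)\Bigr\}\dd x .
\end{equation}
Here $\psi:\R^2\to\mathbb C$ is the Higgs field, $A$ and $A_0$ are the magnetic and electric potentials, $\kappa>0$ is the Chern--Simons coefficient, and $\eps\ge0$ is the coefficient of the Maxwell term.
We take
\begin{equation}\label{eq:U}
U(f)=(1-f^2)^2(\alpha f^2+\beta),\qquad \alpha,\beta\ge0,\quad \alpha+\beta>0 .
\end{equation}
These are precisely the nonzero even polynomials of degree at most six that are nonnegative and vanish at $f=1$.
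The Paul--Khare model is the case $\eps>0$, $\alpha=0$.
The case $\eps=0$ is called the \emph{pure Chern--Simons--Higgs model}; see \cite{HKP,JW,JK}.

An \emph{axisymmetric vortex} of winding number $n\ge1$ has the form
\[
\psi=f(r)e^{in\theta},\qquad A=\frac{n-W(r)}{r}\,(-\sin\theta,\cos\theta),\qquad A_0=g(r),
\]
where $f=|\psi|$. With $\Del:=\frac{\mathrm d^2}{\mathrm dr^2}+\frac1r\frac{\mathrm d}{\mathrm dr}$, the field equations become
\begin{equation}\label{eq:EL}
\begin{aligned}
\Del f&=\Bigl(\frac{W^2}{r^2}-g^2\Bigr)f+\frac12U'(f),\\
\eps\Bigl(W''-\frac{W'}r\Bigr)&=f^2W+\kappa rg',\\
\eps\Del g&=f^2g+\kappa\frac{W'}r .
\end{aligned}
\end{equation}
The boundary conditions are
\begin{gather}
f(0^+)=0,\qquad f(\infty)=1,\label{eq:bcf}\\
W(0^+)=n,\qquad g\text{ is bounded near }0,\qquad W(\infty)=g(\infty)=0.\label{eq:bcg}
\end{gather}
Such a vortex has magnetic flux $2\pi n$ and electric charge $\int_{\R^2}A_0|\psi|^2\dd x=2\pi\kappa n$.

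\begin{definition}[Radial solutions]
A \emph{radial solution} is a triple $(f,W,g)\in C^2((0,\infty))^3$ with $f\ge0$ that satisfies \eqref{eq:EL}--\eqref{eq:bcg}.
\end{definition}

Most of the mathematical literature concerns the \emph{self-dual} case $\eps=\beta=0$, $\alpha=1/(4\kappa^2)$, found by Hong, Kim, and Pac~\cite{HKP} and by Jackiw and Weinberg~\cite{JW}.
There the energy minimizers satisfy first-order equations, which reduce to one scalar elliptic equation.
Wang~\cite{Wa} constructed solutions with prescribed zeros, and Chen, Hastings, McLeod, and Yang~\cite{CHMY} proved that the axisymmetric topological solution of this scalar equation is unique.

For all other parameters one has to work with the system \eqref{eq:EL}.
Chen and Spirn~\cite{CS} constructed monotone non-self-dual vortices for $\eps=\beta=0$.
Chen, Guo, Spirn, and Yang~\cite{CGSY} proved the existence of Paul--Khare vortices by a constrained minimization of the indefinite functional \eqref{eq:action}.
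To our knowledge, uniqueness has remained open in both cases.
For neutral vortices, where $\kappa=\alpha=0$ and $g=0$, it was proved at large coupling by Alama, Bronsard, and Giorgi~\cite{ABG}, and recently at every coupling by Murakami~\cite{Mu}.

We settle the question for charged vortices in the whole range of parameters.

\begin{theoremA}[Uniqueness]\label{thm:A}
Let $n\ge1$, $\kappa>0$ and $\eps\ge0$, and let $U$ be given by \eqref{eq:U}.
Then there is exactly one radial solution $(f,W,g)$. In $(0,\infty)$ it satisfies
\[
0<f<1,\qquad f'>0,\qquad W'<0,\qquad 0<g<W/r,\qquad g'\le0 .
\]
\end{theoremA}

\begin{remark}
Negative values of $n$ or $\kappa$ reduce to this case by changing the signs of $W$ and $g$.
For $\eps=0$ the condition $f\ge0$ can be dropped (Remark~\ref{rem:sign}).
For $\eps>0$ we do not consider profiles that change sign.
\end{remark}

As in \cite{Mu}, we first reduce the problem to an ordered pair of solutions and then rule out such a pair by an integral argument.
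In the neutral case these steps rest on a lattice inequality for the energy and on the monotonicity of $U$ on $[0,1]$.
Here the functional is indefinite, $W$ and $g$ act on $f$ with opposite signs, and $U$ is not monotone if $\alpha>2\beta$.

We show that the effective potential $W^2/r^2-g^2$ is nevertheless an order-reversing function of the density $f^2$ (Proposition~\ref{prop:gauge}).
Monotone iteration in the sense of Sattinger~\cite{Sa} then places every solution between two increasing ones (Lemma~\ref{lem:sandwich}).
We compare these at equal values of $f$, a device familiar from Peletier and Serrin~\cite{PS}.
Translating the density in the radial direction gives one integral inequality (Proposition~\ref{prop:ineq}).
A virial bound for the Higgs profile (Lemma~\ref{lem:virial}) gives the opposite one, and equality forces the two solutions to agree (Lemma~\ref{lem:compare}).
The proof includes existence and does not use the results quoted above.

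Section~2 treats the gauge field for a given density, and Section~3 collects properties of radial solutions.
Theorem~\ref{thm:A} is proved in Section~4.
Section~5 concerns the dependence on $\beta$ and $n$.

\section{Properties of the gauge field}

Let $\cU$ be the set of bounded continuous functions $u:(0,\infty)\to[0,\infty)$ with a positive limit at infinity.
Let $\cU_\uparrow$ be the subset of nondecreasing, locally Lipschitz functions. Put
\[
P:=\frac Wr,\qquad B:=-\frac{W'}r,\qquad E:=-g',\qquad \Phi:=P^2-g^2,\qquad \Omega:=r^2\Phi .
\]
Thus $B$ and $E$ are the magnetic and electric fields.
With $u$ in place of $f^2$, the last two equations of \eqref{eq:EL} read
\begin{equation}\label{eq:gauge}
\eps B'=\kappa E-uP,\qquad \eps(rE)'=r(\kappa B-ug).
\end{equation}
This section proves the following two propositions.

\begin{proposition}\label{prop:gauge}
To each $u\in\cU$ one can assign a solution $\Psi[u]=(W,g)$ of \eqref{eq:gauge} with $W(0^+)=n$ so that the following hold.
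\begin{enumerate}
\item We have $0<g<P$, the functions $W$ and $g$ decay exponentially, and $\Omega=n^2+O(r)$ as $r\downarrow0$.
If $\eps>0$ or $u=O(r)$, then $g$ is bounded.
Any solution of \eqref{eq:gauge} and \eqref{eq:bcg} equals $\Psi[u]$.
\item Let $u_j\in\cU$ be uniformly bounded and bounded below by a fixed element of $\cU$.
If $u_j\to u\in\cU$ pointwise, then $\Phi[u_j]\to\Phi[u]$ locally uniformly in $(0,\infty)$.
\item If $u_1\le u_2$, then $\Phi[u_1]\ge\Phi[u_2]$.
\item If $u\in\cU_\uparrow$, then $\Omega'<0$, $E\ge0$, and $B>0$ wherever $u>0$.
In particular, $\Phi$ is decreasing and $\Phi\le n^2/r^2$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:ineq}
Let $u_1\le u_2$ be $C^1$ bijections from $(0,\infty)$ onto a bounded interval $(0,L)$ such that $0<u_i'\le c\min\{1,r\}$ for some constant $c$.
Let $r_1\ge r_2$ be their inverses, and suppose that $w:=r_1/r_2-1$ is bounded. Then
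\[
\int_0^L w(\sigma)\,\bigl\{\Omega[u_1](r_1(\sigma))-\Omega[u_2](r_2(\sigma))\bigr\}\dd\sigma\le0 .
\]
\end{proposition}

The case $\eps=0$ is treated at the end of the section.
Until then we assume $\eps>0$, and after replacing $(u,\kappa)$ by $(u/\eps,\kappa/\eps)$ we take $\eps=1$.

For a pair $X=(W_X,g_X)$, define $P_X,B_X,E_X$ as above, and put
\[
C_X:=B_X+\kappa g_X,\qquad Q_X:=rE_X+\kappa W_X,\qquad J_X:=W_XC_X+rg_XE_X .
\]
For two pairs, put
\[
\langle X,Y\rangle:=P_XP_Y-g_Xg_Y,\qquad [X,Y]:=W_XC_Y-W_YC_X-r(g_XE_Y-g_YE_X).
\]
Quantities without a subscript refer to $\Psi=\Psi[u]$. The system \eqref{eq:gauge} is equivalent to
\begin{equation}\label{eq:CQ}
C_X'=-uP_X,\qquad Q_X'=-rug_X ,
\end{equation}
and its solutions satisfy
\begin{equation}\label{eq:J}
J_X'=-r\bigl(B_X^2+E_X^2+uP_X^2+ug_X^2\bigr),\qquad [X,Y]'=0 .
\end{equation}
The system also has two sign properties, which can be read off from \eqref{eq:gauge}.
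\begin{itemize}[leftmargin=2.4em]
\item[(F)] The vector $(W_X,g_X,-B_X,-rE_X)$ solves a first-order linear system with nonnegative coefficients.
If it is nonnegative at one point, its components are nondecreasing to the right of that point.
\item[(B)] The vector $(W_X,-g_X,B_X,-rE_X)$ solves a first-order linear system with nonpositive coefficients.
If it is nonnegative at one point, its components are nonincreasing to the left of that point.
\end{itemize}
We call a solution \emph{decaying} if $P_X,g_X,B_X,E_X$ are in $L^2(r\dd r)$ near infinity.
In that case \eqref{eq:J} gives $0\le J_X\le-cJ_X'$ for large $r$.
Hence $J_X$ decays exponentially, and by \eqref{eq:J} and the equations so do $P_X,g_X,B_X,E_X$.

Let $\cH$ be the Hilbert space of pairs $X$ with $P_X,g_X,B_X,E_X\in L^2((0,\infty),r\dd r)$.
Its elements satisfy $W_X(0^+)=0$, $|P_X|\le\|X\|_{\cH}$ and $|g_X|\le c(1+|\log r|)\|X\|_{\cH}$.
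The bilinear form of \eqref{eq:gauge} is
\[
a_u(X,Y):=\int_0^\infty\bigl\{B_XB_Y+E_XE_Y+(uP_X-\kappa E_X)P_Y+(ug_X-\kappa B_X)g_Y\bigr\}r\dd r .
\]
For $X=Y\in\cH$, the terms containing $\kappa$ add up to $\kappa\int(W_Xg_X)'\dd r=0$.
Since $u$ is bounded away from zero near infinity, the Poincar\'e inequality shows that $a_u$ is coercive on $\cH$.
The coercivity is uniform over all $u$ above a fixed element of $\cU$.

\begin{lemma}\label{lem:basic}
For each $u\in\cU$ there is exactly one solution $\Psi$ of \eqref{eq:gauge} and \eqref{eq:bcg}.
It is decaying, $E$ is bounded, and $W=n+O(r)$ and $B=O(|\log r|)$ as $r\downarrow0$.
Moreover, $W,g,C>0$ and
\[
\xi:=g/P<1,\qquad Z:=r(\kappa\Phi-2P^2\xi')>0 .
\]
\end{lemma}

\begin{proof}
We prove existence, uniqueness and the inequalities in turn.

\textbf{Step 1.}
Let $X_0:=(n\chi,0)$, where $\chi$ is smooth, equals $1$ near $0$, and vanishes for $r\ge1$.
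The functional $a_u(X_0,\cdot)$ is bounded on $\cH$.
The Lax--Milgram theorem gives $\Psi\in X_0+\cH$ with $a_u(\Psi,\cdot)=0$ on $\cH$.
This is a decaying solution, and $W=n+O(r)$.
By \eqref{eq:gauge}, $rE$ has a limit at $0$, which vanishes because $E\in L^2(r\dd r)$.
Integrating the second equation and using the Cauchy--Schwarz inequality, we see that $E$ is bounded.
Hence $g$ is bounded, and the first equation gives $B=O(|\log r|)$.

\textbf{Step 2.}
Let $X$ be the difference of two solutions of \eqref{eq:gauge} and \eqref{eq:bcg}.
It tends to zero at infinity and solves a second-order system with bounded coefficients there.
By interpolation $X'\to0$, so $J_X=-\frac r2(g_X^2)'+o(1)$ as $r\to\infty$.
The nonincreasing function $J_X$ cannot have a negative limit, since $g_X$ is bounded. Thus $J_X\ge0$.

At the origin, $rE_X$ has a limit by \eqref{eq:CQ}, and this limit is zero because $g_X$ is bounded.
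So $J_X=-(W_X^2)'/(2r)+o(1)$ as $r\downarrow0$.
A positive limit of $J_X$ would contradict $W_X(0^+)=0$.
Therefore $J_X\equiv0$, and \eqref{eq:J} gives $X=0$.

\textbf{Step 3.}
Write $x^-:=\max\{-x,0\}$.
Near $0$ the function $C$ is nonincreasing, so $C^-$ is bounded. By \eqref{eq:CQ},
\[
\int_0^\infty BC^-r\dd r=-\int_0^\infty W'C^-\dd r=nC^-(0^+)+\int_{\{C<0\}}uP^2r\dd r\ge0 .
\]
Testing the equation for $g$ with $g^-$ gives
\[
-\kappa\int_0^\infty Bg^-r\dd r=\int_0^\infty\bigl\{|(g^-)'|^2+u(g^-)^2\bigr\}r\dd r .
\]
On the other hand, $B(C^--\kappa g^-)\le0$ because $B=C-\kappa g$.
Adding the two identities, we obtain $g\ge0$.
Then $Q\ge0$ by \eqref{eq:CQ}, and the maximum principle for
\[
-W''+W'/r+(u+\kappa^2)W=\kappa Q
\]
gives $W>0$. Now $C>0$ by \eqref{eq:CQ}, and $-\Del g+(u+\kappa^2)g=\kappa C$ gives $g>0$.

\textbf{Step 4.}
The function $\zeta:=\kappa W/2-g$ satisfies
\[
\zeta'=E-\tfrac12\kappa rB,\qquad \Del\zeta=u\zeta-\tfrac12\kappa^2rE .
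\]
By (F) and the decay of $W$, we never have $B\le0$ and $E\le0$ at the same point.
Hence $E>0$ wherever $\zeta'\ge0$.
Suppose that $\zeta$ is negative somewhere.
As $\zeta(\infty)=0$, there is a point $r_*$ where $\zeta<0<\zeta'$.
Wherever these two inequalities hold, $(r\zeta')'<0$.
They therefore persist on $(0,r_*]$, where $r\zeta'\ge r_*\zeta'(r_*)$.
This contradicts the boundedness of $\zeta$. Thus $2g/r\le\kappa P$.

Differentiating $Z=\kappa r\Phi+2r(PE-gB)-2Pg$ with the help of \eqref{eq:gauge}, we find
\[
Z'=\frac{2Pg}r-\kappa(P^2+g^2)\le-\kappa g^2<0 .
\]
Since $Z(\infty)=0$, we have $Z>0$.
Finally, $\xi(0^+)=0$, and $Z>0$ forces $\xi'<0$ at any point where $\xi=1$. Hence $\xi<1$.
\end{proof}

We next describe how $\Psi$ responds to a change of $u$. For $s>0$, define $G^s\in\cH$ by
\[
a_u(G^s,Y)=(PP_Y+gg_Y)(s)\qquad\text{for all }Y\in\cH ,
\]
and denote its components by $W^s,g^s,P^s$, and so on.
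It solves \eqref{eq:gauge} for $r\ne s$.
At $r=s$ the functions $W^s$ and $g^s$ are continuous, while
\begin{equation}\label{eq:jump}
B^s,\ C^s\text{ jump by }P(s)/s,\qquad rE^s,\ Q^s\text{ jump by }g(s).
\end{equation}
As in Step~1 above, $g^s$ and $E^s$ are bounded.
The equations then give $B^s=O(1)$, $E^s=O(r)$ and $W^s,Q^s=O(r^2)$ near $0$.
If $X$ is a decaying solution on $(0,\infty)$, then \eqref{eq:J} and \eqref{eq:jump} yield
\begin{equation}\label{eq:bracket}
[X,G^s]=-\langle X,\Psi\rangle(s)\ \text{ on }(0,s),\qquad [X,G^s]=0\ \text{ on }(s,\infty).
\end{equation}
Likewise, $[G^s,G^t]$ vanishes near $0$ and near infinity, so its two jumps cancel.
This says that the kernel
\[
k(s,r):=\langle G^s,\Psi\rangle(r)
\]
is symmetric. For bounded $h$, put
\[
(\cK h)(r):=2r^2\int_0^\infty k(r,s)h(s)s\dd s .
\]
For $u,\widetilde u\in\cU$ and $Y\in\cH$ we have
\begin{equation}\label{eq:diff}
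a_{\widetilde u}(\Psi[\widetilde u]-\Psi[u],Y)=-\int_0^\infty(\widetilde u-u)(PP_Y+gg_Y)r\dd r .
\end{equation}
The norm of the right-hand side in $\cH^*$ is $O(\|\widetilde u-u\|_\infty)$.
By dominated convergence, it also tends to zero if $\widetilde u\to u$ boundedly and pointwise.
Suppose that $(u_\tau-u)/\tau\to h$ boundedly and pointwise as $\tau\downarrow0$.
Then \eqref{eq:diff} shows that $(\Psi[u_\tau]-\Psi[u])/\tau$ converges in $\cH$ to $-\int_0^\infty h(s)G^ss\dd s$. Consequently,
\begin{equation}\label{eq:deriv}
\frac{\Omega[u_\tau]-\Omega[u]}\tau\longrightarrow-\cK h\qquad\text{locally uniformly in }(0,\infty).
\end{equation}

\begin{lemma}\label{lem:green}
For all $u\in\cU$ and $s>0$, we have $W^s\ge0$ and $g^s\le\xi P^s$ in $(0,\infty)$. In particular, $k\ge0$.
\end{lemma}

\begin{proof}
The two inequalities give $k(s,\cdot)\ge(1-\xi^2)PP^s\ge0$ wherever they hold.
Since $\Psi$ and $G^s$ depend continuously on $u$ in the uniform norm, we may assume that $u$ equals a constant $u_\infty$ for large $r$.

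\textbf{Step 1.}
We introduce a second decaying solution.
Let $m_\pm:=\frac12(\sqrt{\kappa^2+4u_\infty}\pm\kappa)$, and let $K_0,K_1$ be the modified Bessel functions.
For large $r$, the decaying solutions are spanned by
\[
(P_X,g_X)=(K_1(m_-r),K_0(m_-r))\quad\text{and}\quad(P_X,g_X)=(K_1(m_+r),-K_0(m_+r)).
\]
Let $H$ be the continuation of the second one to $(0,\infty)$. By (B) and \eqref{eq:CQ},
\begin{equation}\label{eq:H}
W_H,\ B_H,\ C_H>0,\qquad g_H,\ E_H,\ Q_H<0 .
\end{equation}
Also $-rE_H$ is nonincreasing, so $g_H(0^+)=-\infty$.

The functions $\vartheta:=\langle H,\Psi\rangle/\Phi$ and $\omega:=(gP_H-Pg_H)/\Phi$ are positive, and
\[
(P_H,g_H)=\vartheta\,(P,g)-\omega\,(g,P).
\]
Inserting this into $[\Psi,H]=0$ gives $r\Phi\vartheta'=-\omega Z$.
Hence $\vartheta$ is strictly decreasing.
Since $P,g>0$, the solution $\Psi$ is not a multiple of $H$.
Thus $\Phi\ge cr^{-2}e^{-2m_-r}$ for large $r$, whereas $\langle H,\Psi\rangle=O(e^{-(m_++m_-)r})$.
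It follows that $\vartheta(\infty)=0$.

\textbf{Step 2.}
We show that $g^s<\xi P^s$.
Since $\omega>0$, we can write $G^s=\mu_1\Psi+\mu_2H$ with continuous functions $\mu_1,\mu_2$, and
\[
\mu_2=\frac{gW^s-Wg^s}{gW_H-Wg_H}\longrightarrow0\qquad(r\downarrow0).
\]
For $X\in\{\Psi,H\}$, the relation $[\Psi,H]=0$ gives
\[
[X,G^s]=-r\bigl(\mu_1'\langle X,\Psi\rangle+\mu_2'\langle X,H\rangle\bigr).
\]
The Gram determinant of $\Psi$ and $H$ equals $-\omega^2\Phi^2$.
By \eqref{eq:bracket}, $\mu_1$ and $\mu_2$ are constant on $[s,\infty)$, and
\[
\mu_2'(r)=\frac{\Phi(s)\,(\vartheta(r)-\vartheta(s))}{r\,\omega(r)^2\,\Phi(r)}>0\qquad(0<r<s).
\]
Thus $\mu_2>0$ everywhere, which is the claim.

\textbf{Step 3.}
We show that $W^s\ge0$ on $(0,s]$.
Otherwise $W^s<0$ on an interval $(r_*,r^*)\subset(0,s)$ with $W^s(r_*^+)=0$.
On this interval $g^s<0$ by Step~2, so $Q^s$ is nondecreasing.
If $r_*=0$, then $Q^s(r_*^+)=0$.
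If $r_*>0$, then $g^s(r_*)<0$ and $J_{G^s}(r_*)\le J_{G^s}(0^+)=0$, so $Q^s(r_*)=r_*E^s(r_*)\ge0$.
In both cases $rE^s=Q^s-\kappa W^s>0$ on the interval.
At a point of the interval where $B^s>0$, we obtain from \eqref{eq:H} that
\[
[H,G^s]=W_HB^s-W^sC_H-rg_HE^s+g^sQ_H>0 .
\]
This contradicts \eqref{eq:bracket}.

\textbf{Step 4.}
Steps~2 and~3 give $k(s,r)\ge0$ for $r\le s$, and hence for all $r,s$ by symmetry.
On $(s,\infty)$ we have $k(s,\cdot)/\Phi=\mu_1+\mu_2\vartheta$.
Letting $r\to\infty$, we find that the constant value of $\mu_1$ there is nonnegative.
Therefore $W^s=\mu_1W+\mu_2W_H\ge0$ on $(s,\infty)$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $u\in\cU_\uparrow$. Put $b:=B/g$ and $e:=E/P$, and define $m\ge0$ by $m^2+\kappa m=u$. Then
\[
b\ge e\ge0,\qquad b\ge m,\qquad \xi'\ge0,\qquad \Omega'<0 .
\]
\end{lemma}

\begin{proof}
Suppose that $E<0$ on a maximal interval.
There $g$ increases, so the interval is bounded, and $rE$ vanishes at both of its ends.
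Moreover, $(rE)'/r=\kappa C-(u+\kappa^2)g$ is decreasing on it.
Thus $rE$ is a concave function of $r^2$ and cannot be negative.
This proves $e\ge0$.

Put $D_1:=b(\kappa+e)-u$ and $D_2:=e(\kappa+b)-u$, so that $D_1-D_2=\kappa(b-e)$. From \eqref{eq:gauge},
\begin{equation}\label{eq:ratios}
e'=\xi D_1,\qquad b'=D_2/\xi,\qquad \xi'=\xi/r-e+\xi^2b .
\end{equation}
Hence, almost everywhere,
\[
D_1'=b\xi D_1+(\kappa+e)D_2/\xi-u',\qquad D_2'=(\kappa+b)\xi D_1+eD_2/\xi-u' .
\]
Note that $\kappa+b=C/g>0$.
If $D_1$ and $D_2$ were both negative at some point, they would stay negative to its right, and $D_2$ would be nonincreasing there.
Then $b'\le D_2$ would force $b\to-\infty$, contrary to $b>-\kappa$.
So $\max\{D_1,D_2\}\ge0$ everywhere.

At a point where $b<e$, we have $D_2>D_1$ and thus $D_2\ge0$.
This gives $(b-e)'\ge\xi(D_2-D_1)>0$.
If such a point exists, $b-e$ is therefore below a negative constant near the origin.
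Since $e(0^+)=0$, this means that $B<0$ near $0$, and then $E<0$ near $0$ by \eqref{eq:gauge}, a contradiction.
Hence $b\ge e$ and $D_1\ge0$.
It follows that $b(\kappa+b)\ge u$, that is, $b\ge m$.

Differentiating the last equation in \eqref{eq:ratios}, we get
\[
\xi''=(1/r+2\xi b)\xi'-\xi/r^2-\kappa\xi(b-e).
\]
If $\xi'$ were negative at some point, it would decrease from there on, which is impossible because $\xi>0$. Finally,
\begin{equation}\label{eq:Omega}
\Omega'=-2r^2(PB-gE)-2rg^2=-2r^2Pg(b-e)-2rg^2<0 .
\end{equation}
This completes the proof.
\end{proof}

The next lemma says that translating a monotone density towards the origin does not decrease the value of $\Omega$ at a fixed level of the density.

\begin{lemma}\label{lem:translate}
If $u\in\cU_\uparrow$ is Lipschitz, then $\cK u'\le-\Omega'$ in $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $s>0$ and put
\[
\Pi:=BB^s-EE^s-uk(s,\cdot),\qquad \Xi:=BW^s+gQ^s=g\,(bW^s+Q^s).
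\]
For almost every $r\ne s$, the equations \eqref{eq:gauge} give
\[
\Xi'=-r\bigl(BB^s+EE^s+uPP^s+ugg^s\bigr),\qquad (r\Pi)'=-\Xi'/r-ru'k(s,\cdot).
\]
Hence $(r\Pi+\Xi/r)'=-ru'k(s,\cdot)-\Xi/r^2$.
The function $r\Pi+\Xi/r$ tends to zero at $0$ and at infinity.
By \eqref{eq:jump} and \eqref{eq:Omega}, its jump at $s$ equals
$(PB-gE)(s)+g(s)^2/s=-\Omega'(s)/(2s^2)$.
We obtain the virial-type identity
\begin{equation}\label{eq:translate}
-\Omega'(s)-(\cK u')(s)=2s^2\int_0^\infty\frac{\Xi}{r^2}\dd r .
\end{equation}
It remains to prove that $\Xi\ge0$.

Taking $X=\Psi$ in \eqref{eq:bracket} gives $nC^s(0^+)=-\Phi(s)<0$.
Since $W^s\ge0$, it follows that $C^s<0$ on $(0,s)$.
Using Lemma~\ref{lem:green} and the monotonicity of $\xi$, we find for $r<s$ that
\begin{equation}\label{eq:QC}
-Q^s(r)=\int_0^rug^s\tau\dd\tau\le r\xi(r)\int_0^ruP^s\dd\tau\le-r\xi(r)C^s(r)\le-rC^s(r).
\end{equation}
On $(0,s)$, the function $\Upsilon:=mW^s+Q^s$ therefore satisfies
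\[
\Upsilon'=m'W^s-m^2rg^s-mrC^s\ge-m^2W^s-mQ^s=-m\Upsilon .
\]
Since $\Upsilon(0^+)=0$ and $b\ge m$, we get $\Xi\ge g\Upsilon\ge0$ on $(0,s)$.

Next, $C^s(s^+)=\int_s^\infty uP^s\dd r\ge0$, so $C^s(s^-)\ge-P(s)/s$.
By \eqref{eq:QC}, $Q^s(s^-)\ge-g(s)$, and hence $Q^s(s^+)\ge0$.
If $Q^s$ were negative somewhere in $(s,\infty)$, there would be a point with $Q^s<0$ and $(Q^s)'<0$, and hence with $g^s>0$.
As long as $Q^s<0<g^s$, we have $(Q^s)'\le0$ and $r(g^s)'=\kappa W^s-Q^s>0$.
These inequalities would persist for all larger $r$, contradicting the decay of $g^s$.
Thus $Q^s\ge0$ and $\Xi\ge0$ on $(s,\infty)$.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:gauge} and~\ref{prop:ineq} for $\eps>0$]
Parts (i), (ii) and (iv) of Proposition~\ref{prop:gauge} follow from Lemma~\ref{lem:basic}, \eqref{eq:diff} and Lemma~\ref{lem:mono}, respectively.
For (iii), apply \eqref{eq:deriv} and Lemma~\ref{lem:green} along the segment from $u_1$ to $u_2$.

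For Proposition~\ref{prop:ineq}, let $d:=r_1-r_2$. For $\delta\ge0$, set
\[
u^\delta(r):=\min\{u_1(r+\delta),u_2(r)\},\qquad S_\delta:=\{r:u_1(r+\delta)<u_2(r)\}.
\]
The functions $u^\delta\in\cU_\uparrow$ are uniformly Lipschitz, $u^0=u_1$, and $u^\delta\uparrow u_2$ as $\delta\to\infty$.
The inverse of $u^\delta$ is $\rho_\delta:=\max\{r_1-\delta,r_2\}$, and $\rho_\delta(\sigma)\in S_\delta$ if and only if $d(\sigma)>\delta$.
The right derivative of $u^\delta$ with respect to $\delta$ is $\mathbf 1_{S_\delta}(u^\delta)'$.

Write $\Omega_\delta$ and $\cK_\delta$ for the objects associated with $u^\delta$.
By \eqref{eq:diff} and \eqref{eq:deriv}, the map $\delta\mapsto\Omega_\delta(\rho_\delta(\sigma))$ is locally Lipschitz with right derivative $F_\delta(\rho_\delta(\sigma))$, where
\[
F_\delta:=-\mathbf 1_{S_\delta}\Omega_\delta'-\cK_\delta\bigl(\mathbf 1_{S_\delta}(u^\delta)'\bigr).
\]
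Lemmas~\ref{lem:green} and~\ref{lem:translate} show that $F_\delta\ge0$ on $S_\delta$, $F_\delta\le0$ off $S_\delta$, and $|F_\delta|\le|\Omega_\delta'|$.
Moreover, $w\rho_\delta=d\rho_\delta/r_2$ is larger than $\delta$ where $d>\delta$, and equals $d$ where $d\le\delta$.
Hence $(w-\delta/\rho_\delta)F_\delta(\rho_\delta)\ge0$.
Changing variables and using the symmetry of $k$, we obtain
\[
\int_0^LwF_\delta(\rho_\delta)\dd\sigma
\ge\delta\int_0^\infty F_\delta\,\frac{(u^\delta)'}r\dd r
=\delta\int_{S_\delta}\bigl\{-\Omega_\delta'-\cK_\delta(u^\delta)'\bigr\}\frac{(u^\delta)'}r\dd r\ge0 .
\]
These integrals converge absolutely, because $\int_0^\infty|\Omega_\delta'|\dd r=n^2$ and $(u^\delta)'/r$ is bounded for each $\delta$.
Also $\int_0^Lw|F_\delta(\rho_\delta)|\dd\sigma$ is bounded uniformly in $\delta$.
By Fubini's theorem, $\int_0^Lw\,\Omega_\delta(\rho_\delta)\dd\sigma$ is nondecreasing in $\delta$.
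We conclude by letting $\delta\to\infty$, using Proposition~\ref{prop:gauge}(ii) and $0\le\Omega_\delta\le n^2$.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:gauge} and~\ref{prop:ineq} for $\eps=0$]
Now \eqref{eq:gauge} reads $\kappa B=ug$, $\kappa E=uP$. Its solutions satisfy
\[
\kappa(Wg)'=-ru(P^2+g^2),\qquad \Phi'=-2P^2/r .
\]
Under \eqref{eq:bcg} we therefore have $Wg>0$ and $\Phi>0$, so $W>0$ and $0<\xi<1$.
In terms of $\xi=g/P$, the system becomes
\begin{equation}\label{eq:riccati}
\xi'=\frac\xi r-\frac u\kappa(1-\xi^2),\qquad W=n\exp\Bigl(-\frac1\kappa\int_0^ru\xi\dd\tau\Bigr).
\end{equation}
The solution of the Riccati equation with $\xi(R)=0$ stays in $[0,1)$ on $(0,R]$.
Letting $R\to\infty$ along a subsequence, we get a solution with values in $[0,1]$.
The value $1$ is not attained, because $\xi'>0$ at such a point.
Since $\xi/r$ is nonincreasing, and strictly decreasing for large $r$, the value $0$ is not attained either.

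Let $u_1\le u_2$, and let $\xi_1,\xi_2$ be corresponding solutions with values in $[0,1]$. Then
\[
(\xi_1-\xi_2)'\ge\bigl(1/r+u_1(\xi_1+\xi_2)/\kappa\bigr)(\xi_1-\xi_2).
\]
A positive value of $\xi_1-\xi_2$ would lead to unbounded growth, so $\xi_1\le\xi_2$.
In particular, the solution is unique, and we define $\Psi[u]$ by \eqref{eq:riccati}.
Since $\Omega=W^2(1-\xi^2)$, part (iii) of Proposition~\ref{prop:gauge} follows.
Part (ii) follows from uniqueness and the Arzel\`a--Ascoli theorem.
Part (iv) follows from \eqref{eq:Omega} with $b=e=u/\kappa$.

For (i), note that $\xi>1/2$ for large $r$, since otherwise $\xi$ would become negative.
Thus $W$ and $g$ decay exponentially.
Near $0$, the bound $|(\xi/r)'|\le u/(\kappa r)$ gives $\xi=O(r|\log r|)$, and $\xi=O(r)$ if $u=O(r)$. This proves (i).

Finally, let $u$ be one of the functions in Proposition~\ref{prop:ineq}, and let $\Psi_\eps$ be its gauge field for Maxwell coefficient $\eps\ge0$.
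Since $u=O(r^2)$, we have $B_0,E_0\in L^2(r\dd r)$ and $X:=\Psi_\eps-\Psi_0\in\cH$.
Testing the difference of the equations with $X$ gives
\[
\int_0^\infty u(P_X^2+g_X^2)r\dd r=-\eps\int_0^\infty(B_\eps B_X+E_\eps E_X)r\dd r\le\frac\eps4\int_0^\infty(B_0^2+E_0^2)r\dd r .
\]
Hence $\Psi_\eps\to\Psi_0$ almost everywhere along a sequence $\eps\downarrow0$.
As $0\le\Omega\le n^2$ for every $\eps$, the inequality of Proposition~\ref{prop:ineq} passes to the limit.
\end{proof}

\section{Properties of radial solutions}

From now on $\eps\ge0$ is arbitrary.
By Proposition~\ref{prop:gauge}(i), every radial solution has $(W,g)=\Psi[f^2]$, so that
\begin{equation}\label{eq:f}
\Del f=\Phi[f^2]\,f+\tfrac12U'(f).
\end{equation}
We call a nonnegative solution of \eqref{eq:f} and \eqref{eq:bcf} a \emph{profile}.
Part (ii) of the next lemma shows that, conversely, every profile gives a radial solution $(f,\Psi[f^2])$.

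\begin{lemma}\label{lem:shape}
Every profile $f$ has the following properties.
\begin{enumerate}
\item $0<f<1$ in $(0,\infty)$.
\item As $r\downarrow0$, the ratio $f/r^n$ has a finite positive limit, and $f'=O(r^{n-1})$.
\item There are $c_1,c_2>0$ such that $e^{-c_1r}\le1-f\le e^{-c_2r}$ and $|f'|\le e^{-c_2r}$ for large $r$.
\item If $f$ is nondecreasing, then $f'>0$ in $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $f\ge1$ somewhere, then $f$ attains its maximum.
At that point the right-hand side of \eqref{eq:f} is positive, which is impossible.
A zero of $f$ would be a double zero and would force $f\equiv0$.

(ii) In the variable $t=\log r$, Proposition~\ref{prop:gauge}(i) gives $f_{tt}=(n^2+O(e^t))f$ as $t\to-\infty$.
By Levinson's theorem \cite[Chapter~3, Theorem~8.1]{CL}, such an integrable perturbation of $z_{tt}=n^2z$ has a basis of solutions with $(z,z_t)=e^{\pm nt}((1,\pm n)+o(1))$.
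A bounded solution is a multiple of the one with the plus sign.

(iii) The function $v:=1-f>0$ solves $-\Del v+Vv=\Phi f$, where $V:=-U'(f)/(2v)\to4(\alpha+\beta)>0$ at infinity.
The right-hand side is positive and decays exponentially.
Comparison with exponential functions gives both bounds on $v$, and the bound on $f'$ follows by interpolation.

(iv) At a zero of $f'\ge0$ we have $f''=0$.
Differentiating \eqref{eq:f} then gives $f'''=\Phi'f<0$ by Proposition~\ref{prop:gauge}(iv), a contradiction.
\end{proof}

The following bound takes the place of the monotonicity of $U$.

\begin{lemma}\label{lem:virial}
Every nondecreasing profile satisfies
\[
rf'(r)^2\ge\int_0^r\tau\,U'(f)f'\dd\tau\qquad\text{for all }r>0 .
\]
\end{lemma}

\begin{proof}
The difference of the two sides is
\[
\mathcal V(r):=r\bigl(f'^2-U(f)\bigr)+\int_0^rU(f)\dd\tau .
\]
We have $\mathcal V(0^+)=0$, and \eqref{eq:f} gives
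\begin{equation}\label{eq:V}
\mathcal V'=f'\,(2r\Phi f-f').
\end{equation}
It suffices to show that $\mathcal V'\ge0$ wherever $\mathcal V<0$.

Let $U_0(f):=\alpha f^2(1-f^2)^2$.
The function $U(f)-U_0(f)=\beta(1-f^2)^2$ is nonincreasing in $r$, so $\mathcal V\ge r(f'^2-U_0(f))$.
At a point $r$ with $\mathcal V(r)<0$, we thus have $f'^2<U_0(f)\le U(f)$.
Integrating \eqref{eq:V} from $r$ to infinity, we find
\begin{align*}
\int_r^\infty\tau\Phi\,(f^2)'\dd\tau
&=r\bigl(U(f)-f'^2\bigr)+\int_r^\infty\bigl(f'^2+U(f)\bigr)\dd\tau\\
&\ge2\int_{f(r)}^1\sqrt{U_0(y)}\dd y=\frac{\sqrt\alpha}2\bigl(1-f(r)^2\bigr)^2 .
\end{align*}
Since $r\Phi=\Omega/r$ is decreasing, the left-hand side is at most $r\Phi(r)(1-f(r)^2)$.
Hence $2r\Phi f\ge\sqrt{U_0(f)}>f'$ at $r$, and $\mathcal V'(r)\ge0$.
\end{proof}

\begin{remark}\label{rem:sign}
For $\eps=0$, no real solution of \eqref{eq:EL}--\eqref{eq:bcg} has a zero of $f$ in $(0,\infty)$.
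Indeed, $|f|<1$ as in Lemma~\ref{lem:shape}(i), and $\Phi'=-2P^2/r<0$.
Suppose that $f(z)=0$. Let $r_*$ maximize $f^2$ on $(0,z)$, and let $r^*$ be the first point after $z$ with $f^2=f(r_*)^2$.
The function $f'^2-U(f)+\Phi\,(f(r_*)^2-f^2)$ has derivative $-2f'^2/r+\Phi'\,(f(r_*)^2-f^2)$, so it is smaller at $r^*$ than at $r_*$.
This gives $f'(r^*)^2<0$, which is absurd.
\end{remark}

\section{Proof of uniqueness}

\begin{lemma}\label{lem:sandwich}
A nondecreasing profile exists.
Moreover, for every profile $f$ there are nondecreasing profiles $f_-,f_+$ with $f_-\le f\le f_+$.
\end{lemma}

\begin{proof}
We define an order-preserving map, construct a subsolution, and iterate.

\textbf{Step 1.}
Fix $M>\frac12\max_{[0,1]}|U''|$, so that $y\mapsto My-\frac12U'(y)$ increases from $0$ to $M$ on $[0,1]$.
For $0\le h\le1$ with $h^2\in\cU$, let $v=Th$ be the bounded solution of
\begin{equation}\label{eq:T}
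-\Del v+(\Phi[h^2]+M)v=Mh-\tfrac12U'(h)\qquad\text{in }(0,\infty).
\end{equation}
The comparison principle holds for bounded functions, because $I_0(\sqrt Mr)+K_0(\sqrt Mr)$ is a positive supersolution of the homogeneous equation that blows up at both ends.
The constants $0$ and $1$ are a subsolution and a supersolution of \eqref{eq:T}.
Hence $Th$ exists, is unique, and takes values in $[0,1]$.
Every profile is a fixed point of $T$, and $T$ preserves order by Proposition~\ref{prop:gauge}(iii).

We claim that $v=Th$ is nondecreasing if $h$ is nondecreasing and locally Lipschitz.
Suppose that $v'<0$ on a maximal interval $(r_*,r^*)$.
If $r_*=0$, then $(rv')'\ge c/r$ near $0$ for some $c>0$, and $v$ is unbounded.
So $r_*>0$, $v'(r_*)=0$ and $\Del v(r_*)\le0$.
By \eqref{eq:T} and Proposition~\ref{prop:gauge}(iv), $\Del v$ is decreasing on $(r_*,r^*)$.
Thus $rv'$ is negative and decreasing there.
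This gives $r^*=\infty$ and $v\to-\infty$, a contradiction.

\textbf{Step 2.}
We use a lowered one-dimensional front, in the manner of Fife and McLeod~\cite{FM}.
Let $q'=\sqrt{U(q)}$ on $\R$, with $q(0)=1/2$. Then $q''=\frac12U'(q)$.
The function $q$ increases to $1$, starting from $0$ if $\beta=0$ and from $-1$ if $\beta>0$.
Both limits are nondegenerate minima of $U$ and are approached exponentially.
For large $R$, put
\[
\eta:=R^{-3/2},\qquad \underline f(r):=\max\{q(r-R)-\eta,0\}.
\]
This function vanishes on $(0,R/2]$, and $\Phi[\underline f^2]\le n^2/r^2$. Where $\underline f>0$,
\[
\Del\underline f-\Phi[\underline f^2]\underline f-\tfrac12U'(\underline f)
\ge\frac{q'}r+\frac{U'(q)-U'(q-\eta)}2-\frac{4n^2}{R^2},
\]
with $q$ and $q'$ evaluated at $r-R$.
There are $R_0,c>0$, independent of large $R$, such that the middle term is at least $c\eta$ for $|r-R|\ge R_0$.
For $|r-R|\le R_0$, the middle term is $O(\eta)$ and the first is at least $c/R$.
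So the right-hand side is positive once $R$ is large.
The slope of $\underline f$ jumps upwards at the edge of its support.
Thus $\underline f$ is a weak subsolution, and $T\underline f\ge\underline f$.

\textbf{Step 3.}
The sequence $T^j\underline f$ increases, the sequence $T^j1$ decreases, and all their terms are nondecreasing in $r$.
Both sequences are bounded in $C^2_{\mathrm{loc}}((0,\infty))$.
By Proposition~\ref{prop:gauge}(ii), their limits $f_-\le f_+$ solve \eqref{eq:f}.
The values $f_\pm(\infty)\in[1-\eta,1]$ must be zeros of $U'$, so they equal $1$ for large $R$.
The proof of Lemma~\ref{lem:shape}(ii) uses only boundedness and gives $f_\pm(0^+)=0$.
Hence $f_\pm$ are profiles.

Given a profile $f$, Lemma~\ref{lem:shape}(iii) lets us choose $R$ so large that $f\ge1-\eta$ on $[R/2,\infty)$.
Then $\underline f\le f\le1$, and iterating $T$ gives $f_-\le f\le f_+$.
\end{proof}

We shall need an elementary inequality.

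\begin{lemma}\label{lem:algebra}
Let $x\ge1$, $0<t\le x$ and $0\le\nu\le\min\{1,(x+t^2)/(x+1)\}$. Then
\[
(x-t)^2(x+t)-\nu\,(x^2-1)(x+1-2t)\ge0 .
\]
\end{lemma}

\begin{proof}
The left-hand side is affine in $\nu$ and nonnegative for $\nu=0$, so it is enough to take the largest admissible $\nu$.
For $t\ge1$ this is $\nu=1$, and the left-hand side equals
\[
(t-1)\bigl\{t^2-1+(x-1)(x-t)\bigr\}.
\]
For $t\le1$ it is $\nu=(x+t^2)/(x+1)$, and the left-hand side equals
\[
(1-t)\bigl\{x(1-t^2)+t(x-1)(x-t)\bigr\}.
\]
Both expressions are nonnegative in their respective ranges.
\end{proof}

\begin{lemma}\label{lem:compare}
If $f_1\le f_2$ are nondecreasing profiles, then $f_1=f_2$.
\end{lemma}

\begin{proof}
We use the level $y\in(0,1)$ as the independent variable.
For $i=1,2$, let $r_i(y)$ be the inverse of $f_i$, and put
\[
v_i:=f_i'(r_i)=1/r_i',\qquad p_i:=r_i^2v_i^2,\qquad \Omega_i:=\Omega[f_i^2](r_i).
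\]
Also put
\[
x:=r_1/r_2\ge1,\qquad t:=v_2/v_1,\qquad w:=x-1,\qquad \Lambda:=w\,(r_1^2-r_2^2)\ge0 .
\]
By Lemma~\ref{lem:shape}, $w$ is bounded, $p_i\to0$ at both ends of $(0,1)$, and Proposition~\ref{prop:ineq} applies to $u_i=f_i^2$. It gives
\begin{equation}\label{eq:I}
\int_0^12yw\,(\Omega_1-\Omega_2)\dd y\le0 .
\end{equation}
On the other hand, \eqref{eq:f} says that $p_i'=2y\Omega_i+r_i^2U'(y)$. Hence
\begin{equation}\label{eq:integrand}
2yw\,(\Omega_1-\Omega_2)=w\,(p_1-p_2)'-\Lambda U' .
\end{equation}
We shall write the right-hand side as a derivative plus two nonnegative terms.

\textbf{Step 1.}
Set $r_0:=r_1+r_2$ and
\[
N_i(y):=\frac1{r_i(y)}\int_0^yr_i(z)U'(z)\dd z\qquad(i=0,1,2),
\]
so that $N_i'+(r_i'/r_i)N_i=U'$. Define
\[
N:=\max\bigl\{\min\{N_0,N_1\},0\bigr\},\qquad \ell:=\max\{r_0'/r_0,\ r_1'/r_1\}.
\]
Lemma~\ref{lem:virial} states that $N_1\le v_1^2$ and $N_2\le v_2^2$. Since $r_0N_0=r_1N_1+r_2N_2$, we obtain
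\begin{equation}\label{eq:nu}
0\le\nu:=\frac N{v_1^2}\le\min\Bigl\{1,\frac{x+t^2}{x+1}\Bigr\}.
\end{equation}
The function $N$ is locally Lipschitz, and we claim that
\begin{equation}\label{eq:N}
N'+\ell N-U'\ge0\qquad\text{almost everywhere}.
\end{equation}
On $\{N>0\}$ this follows from the equations for $N_0$ and $N_1$. Next,
\[
U'(y)=2y(1-y^2)(\alpha-2\beta-3\alpha y^2).
\]
Thus $U'(y)>0$ implies $U'>0$ on $(0,y)$, and hence $N(y)>0$.
So on $\{N=0\}$ we have $U'\le0$, and $N'=0$ almost everywhere. This proves \eqref{eq:N}.

\textbf{Step 2.}
We show that
\[
\Gamma:=-w'(p_1-p_2)+N(\Lambda'-\ell\Lambda)\ge0 .
\]
Since $w'=(t-x)/(r_2v_1t)$ and $p_1-p_2=r_2^2v_1^2(x^2-t^2)$, we have
\[
-w'(p_1-p_2)=\frac{r_2v_1}t\,(x-t)^2(x+t)\ge0 .
\]
Note that $r_0'/r_0$ is a weighted mean of $r_1'/r_1$ and $r_2'/r_2$.

If $t\ge x$, then $x'\ge0$ and $\ell=r_1'/r_1$.
Since $\Lambda/r_1=r_2(x-1)(x-1/x)$, we get $\Lambda'-\ell\Lambda=r_1(\Lambda/r_1)'\ge0$, and so $\Gamma\ge0$.

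If $t<x$, then $\ell=r_0'/r_0$. Since $\Lambda/r_0=r_2(x-1)^2$, we get
\[
\Lambda'-\ell\Lambda=r_0(\Lambda/r_0)'=-\frac{r_2}{v_1t}\,(x^2-1)(x+1-2t).
\]
Therefore
\[
\Gamma=\frac{r_2v_1}t\bigl\{(x-t)^2(x+t)-\nu(x^2-1)(x+1-2t)\bigr\},
\]
which is nonnegative by \eqref{eq:nu} and Lemma~\ref{lem:algebra}.

\textbf{Step 3.}
We can now rewrite \eqref{eq:integrand} as
\[
2yw\,(\Omega_1-\Omega_2)=\bigl\{w(p_1-p_2)-\Lambda N\bigr\}'+\Lambda\,(N'+\ell N-U')+\Gamma .
\]
The expression in braces tends to zero at both ends of $(0,1)$, because $0\le\Lambda N\le wp_1$.
The other two terms are nonnegative.
Integrating and using \eqref{eq:I}, we conclude that $\Lambda\,(N'+\ell N-U')=0$ almost everywhere.

As $y\uparrow1$, integration by parts gives $r_1N_1\to-\int_0^\infty U(f_1)\dd r<0$.
Near $y=1$ we thus have $N=0$ and $U'<0$, and consequently $\Lambda=0$.
This means that $f_1=f_2$ for large $r$.
Both functions are components of solutions of the system \eqref{eq:EL}, which is real analytic on $(0,\infty)$.
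They are therefore analytic and agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A profile exists by Lemma~\ref{lem:sandwich}.
The profile $f_+=\lim_jT^j1$ constructed there does not depend on $R$.
Any profile $f$ lies between $f_+$ and a nondecreasing profile $f_-$, and Lemma~\ref{lem:compare} gives $f_-=f_+$.
Hence $f=f_+$, and the gauge field is $\Psi[f_+^2]$.
The inequalities in the theorem follow from Lemma~\ref{lem:shape} and Proposition~\ref{prop:gauge}(i),(iv).
\end{proof}

\section{Monotonicity with respect to the coupling constant and the winding number}

Fix $\kappa$, $\eps$ and $\alpha$, and let $f_{\beta,n}$ be the profile given by Theorem~\ref{thm:A}.

\begin{proposition}
For every $r>0$, the value $f_{\beta,n}(r)$ is strictly increasing in $\beta$ and strictly decreasing in $n$.
\end{proposition}

\begin{proof}
Let $\beta_1\le\beta_2$ and $n_1\ge n_2$, with at least one strict inequality, and put $f_i:=f_{\beta_i,n_i}$.
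Let $\Phi$, $U$ and $T$ refer to the parameters $(\beta_2,n_2)$.
The gauge equations are linear for a given density, so the effective potential is proportional to $n^2$. Hence
\[
\Del f_1-\Phi[f_1^2]f_1-\tfrac12U'(f_1)
=\Bigl(\frac{n_1^2}{n_2^2}-1\Bigr)\Phi[f_1^2]f_1+2(\beta_2-\beta_1)f_1(1-f_1^2)>0 .
\]
It follows that $f_1\le Tf_1$, and by induction $f_1\le T^j1$ for all $j$. Thus $f_1\le f_2$.
Proposition~\ref{prop:gauge}(iii) now gives $\Phi[f_2^2]\le\Phi[f_1^2]$.
If $f_1(r)=f_2(r)$ at some $r>0$, the inequality above would give $\Del(f_2-f_1)(r)<0$ at a minimum point of $f_2-f_1$.
This is impossible, so $f_1<f_2$.
\end{proof}

\end{document}
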